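\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\numberwithin{equation}{section}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}

\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\E{{\mathbb E}\,}
\newcommand\e{{\rm e}}
\newcommand\CC{{\mathscr C}}
\newcommand\nk{\langle n,k\rangle}
\renewcommand\Re{{\rm Re}\,}

\begin{document}

\title{On an explicit thin set of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textit{Li, Queff\'elec and Rodr{\'\i}guez-Piazza proved by random methods that a
$\frac43$-Rider set can be a set of uniform convergence and a $\Lambda(q)$-set for every
$q<\infty$ without being a Rosenthal set. We give a short elementary proof of their theorem,
in which the set is defined by a formula. This set is moreover $\frac43$-Sidon and uniformly
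distributed. In a separate last section, we give a direct proof of their companion result on
random $p$-Rider sets, $p>\frac43$, for which uniform convergence fails.}
\end{abstract}

\noindent\textbf{MSC:} \textit{primary: 43A46; secondary: 42A55, 42A61}

\section{Introduction}

Large gaps in the spectrum of a periodic function force its Fourier series to behave well. If
only the frequencies $3^n$ occur, for instance, a bounded function has summable coefficients and
an integrable function has moments of all orders. Since Rudin's paper \cite{Ru}, conclusions of
this kind have served as definitions of thinness, and one tries to find out how these definitions
are related.

Let $\T=\R/2\pi\Z$ carry its normalized measure, and put $e_k(t)=\e^{ikt}$ and
$S_Mf=\sum_{|k|\le M}\hat f(k)e_k$. For a trigonometric polynomial $f$, put
$[\![f]\!]=\E\|\sum r_k\hat f(k)e_k\|_\infty$, where the $r_k$ are independent symmetric random
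signs. Given a set $\Lambda$ of positive integers, $\CC_\Lambda$ and $L^\infty_\Lambda$ are the
spaces of continuous and of bounded functions with spectrum in $\Lambda$. With $f$ ranging over
the polynomials of $\CC_\Lambda$, one calls $\Lambda$:\\
- a \emph{$p$-Sidon set} if $\|\hat f\|_p\le C\|f\|_\infty$;\\
- a \emph{$p$-Rider set} if $\|\hat f\|_p\le C[\![f]\!]$; averaging over the signs shows that
$p$-Sidon sets are $p$-Rider;\\
- a \emph{set of uniform convergence}, or $UC$-set, if $\sup_M\|S_Mf\|_\infty\le C\|f\|_\infty$;
equivalently, every function of $\CC_\Lambda$ is the uniform limit of its Fourier sums;\\
- a \emph{$\Lambda(q)$-set} if $\|f\|_q\le C\|f\|_1$; when $q>2$, H\"older's inequality shows
that $\|f\|_q\le C\|f\|_2$ is enough;\\
- a \emph{Rosenthal set} if $L^\infty_\Lambda=\CC_\Lambda$;\\
- \emph{uniformly distributed} if, for each $t\neq0$ in $\T$, the average of $\e^{ikt}$ over
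$k\in\Lambda\cap[1,x]$ tends to $0$ as $x\to\infty$.
\medskip

The last property expresses largeness, and it is not easy to reconcile with the others. The sums
$3^n+3^k$, $k<n$, form a classical example of a set which is $\frac43$-Sidon, $UC$ and
$\Lambda(q)$ for all $q$, but this set is not uniformly distributed (see \cite{ER}, \cite{LQR1},
\cite{Ne}). Thin sets which are uniformly distributed were obtained by random selection in
\cite{Li}, \cite{Ne} and \cite{LQR1}; see also \cite{FQQ}. Neuwirth \cite{Ne} pointed out the
absence of an explicit set which is $\Lambda(q)$ for all $q$ and not Rosenthal.

Li, Queff\'elec and Rodr{\'\i}guez-Piazza proved the following theorem (\cite{LQR1},
Theorem~II.7; \cite{LQR2}, Theorem~3.1). \emph{Some uniformly distributed set $\Lambda$ has a
subset $E$, of positive upper density in $\Lambda$, which is $\frac43$-Rider, $q$-Rider for no
$q<\frac43$, $UC$, and $\Lambda(q)$ for all $q<\infty$; the space $\CC_E$ contains $c_0$, and $E$
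is not Rosenthal.}

The simpler of their two proofs, that of \cite{LQR2}, is the simplest we know of. It estimates
Orlicz norms attached to a random set by means of an inequality of Pisier and the concentration
inequality of \cite{BLM}. It then needs two theorems of Rodr{\'\i}guez-Piazza \cite{Ro}, one to
extract $E$ and one to recognize it as a Rider set, and a combinatorial argument from \cite{LQR1}.
The remaining properties rest on Littlewood--Paley theory and on theorems of Bourgain \cite{Bo}
and Lust-Piquard \cite{LP}.
\medskip

Our purpose is to prove this theorem without any of those results. We go back to the classical
example and perturb it, using integers of the form
\begin{displaymath}
10^{3N+n}+10^{2N+k}+\nk,
\end{displaymath}
where $\nk$ counts the binary places in which both $n$ and $k$ have a $1$. The perturbation is so
small that the usual proofs of thinness survive. On the other hand, the exponential sums over the
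set become bilinear forms with matrix $(\e^{i\nk t})$, and uniform distribution is reduced to
computing the norm of a $2\times2$ matrix. We get somewhat more than the theorem asks for: $E$ is
$\frac43$-Sidon, and one can take $\Lambda=E$.

Section~2 contains two short lemmas on bilinear forms, and the theorem is proved in Section~3.
Section~4, which is not needed for that proof, deals with the other result of \cite{LQR2}, on
random $p$-Rider sets with $p>\frac43$. We prove it without the theorem of Kashin and Tzafriri
\cite{KT} used there.

\section{Two inequalities for bilinear forms}

For integers $n=\sum n_i2^i$ and $k=\sum k_i2^i$, with digits $n_i,k_i\in\{0,1\}$, let
$\nk=\sum n_ik_i$. This integer is not reduced modulo $2$.

\begin{Lem}\label{tensor}
Let $N=2^j$ and $|t|\le\pi$. For all complex numbers $x_n,y_k$ of modulus at most $1$:
\begin{displaymath}
\Big|\sum_{0\le n,k<N}\e^{i\nk t}x_ny_k\Big|\le N^2\cos^j(t/4).
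\end{displaymath}
\end{Lem}

\noindent\textbf{Proof.} The matrix $(\e^{i\nk t})$ is the $j$-th tensor power of
$H=\left(\begin{smallmatrix}1&1\\1&\e^{it}\end{smallmatrix}\right)$. The eigenvalues of $H^*H$
are $2\pm|1+\e^{it}|$, and the larger one equals $4\cos^2(t/4)$. So the matrix has operator norm
$N\cos^j(t/4)$, while $\|x\|_2\|y\|_2\le N$. \hfill$\square$
\medskip

For $t=\pi$ this is Lindsey's bound for Walsh matrices (see \cite{CG}). Using such a bound to
discard factors $x_n$, $y_k$ about which nothing is known is the idea of Vinogradov's method of
bilinear sums. The second lemma is Littlewood's $\frac43$ inequality \cite{Lit}; we include the
standard proof.

\begin{Lem}\label{littlewood}
Let $B(x,y)=\sum a_{nk}x_ny_k$ be a finite sum, and let $\|B\|$ be the maximum of $|B(x,y)|$ for
complex $|x_n|,|y_k|\le1$. Then $\big(\sum|a_{nk}|^{4/3}\big)^{3/4}\le\sqrt2\,\|B\|$.
\end{Lem}

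\noindent\textbf{Proof.} Put $u_n=(\sum_k|a_{nk}|^2)^{1/2}$ and $v_n=\sum_k|a_{nk}|$. If the
$y_k$ are independent and uniform on the unit circle, $Y_n=\sum_ka_{nk}y_k$ satisfies
$\E|Y_n|^2=u_n^2$ and $\E|Y_n|^4\le2u_n^4$, so $u_n\le\sqrt2\,\E|Y_n|$ by H\"older's inequality.
As $\sum|Y_n|\le\|B\|$, we get $\sum u_n\le\sqrt2\,\|B\|$. Minkowski's inequality and the same
bound for the columns give
$(\sum v_n^2)^{1/2}\le\sum_k(\sum_n|a_{nk}|^2)^{1/2}\le\sqrt2\,\|B\|$. Two more applications of
H\"older's inequality finish the proof:
\begin{equation}
\sum|a_{nk}|^{4/3}\le\sum u_n^{2/3}v_n^{2/3}
\le\Big(\sum u_n\Big)^{2/3}\Big(\sum v_n^2\Big)^{1/3}\le\big(\sqrt2\,\|B\|\big)^{4/3}.
\tag*{$\square$}
\end{equation}

\section{Construction of an explicit 4/3-Sidon set}

We shall use three textbook facts about a trigonometric polynomial $f$.
\smallskip

(A) If no integer has more than $R$ ordered representations as a sum of $h$ elements of the
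spectrum of $f$, then $\|f\|_{2h}\le R^{1/2h}\|f\|_2$. This is the Cauchy--Schwarz inequality
applied to each coefficient of $f^h$ (\cite{Ru}).

(B) If the spectrum of $f$ consists of positive integers $\mu_k$ with $\mu_{k+1}\ge3\mu_k$, then
$\|\hat f\|_1\le2\|f\|_\infty$. To see this, integrate $f$ against the Riesz product
$\prod\big(1+\cos(\mu_kt+\arg\hat f(\mu_k))\big)$.

(C) If $f$ has degree at most $D$, with $D\ge2$, then $[\![f]\!]\le C\sqrt{\log D}\,\|f\|_2$,
where $C$ is absolute (Salem and Zygmund; see \cite{Ka}, Chapter~6).
\smallskip

Throughout this section, $j\ge1$ and $N$ stands for $2^j$. Define
\begin{equation}\label{def}
\lambda_j(n,k)=10^{3N+n}+10^{2N+k}+\nk,\qquad 0\le n,k<N.
\end{equation}
Let $E_j$ be the set of these integers, and let $E=\bigcup_{j\ge1}E_j$. The theorem quoted in the
Introduction follows from the next one by taking $\Lambda=E$.

\begin{Theo}\label{main}
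The set $E$ has the following properties:\par
1) it is $\frac43$-Sidon, hence $\frac43$-Rider, and it is $q$-Rider for no $q<\frac43$; it is a
$UC$-set, and a $\Lambda(q)$-set for every $q<\infty$;\par
2) it is uniformly distributed, $\CC_E$ contains $c_0$, and $E$ is not a Rosenthal set.
\end{Theo}

\noindent\textbf{Proof.} Call $10^{3N+n}$ the \emph{head} of $\lambda_j(n,k)$, and
$10^{2N+k}+\nk$ its \emph{tail}. The $N$ elements with a given head form a \emph{row}. Since
$0\le\nk\le j$, the tail lies in $[10^{2N+k},2\cdot10^{2N+k})$, and the row with head $10^m$ lies
in $(10^m,2\cdot10^m)$. The exponents of $10$ used in $E_j$ fill the interval $[2N,4N)$, and these
intervals are disjoint. Thus the $\lambda_j(n,k)$ increase strictly with $(j,n,k)$ in
lexicographic order, and $|E_j|=N^2=4^j$.
\medskip

\noindent\emph{Uniform distribution.} Let $F$ be any union of rows of $E_j$. Apply
Lemma~\ref{tensor} with $y_k=\exp(i10^{2N+k}t)$, with $x_n=\exp(i10^{3N+n}t)$ for the rows in
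$F$, and with $x_n=0$ for the others. This gives
\begin{equation}\label{decay}
\Big|\sum_{\lambda\in F}\e^{i\lambda t}\Big|\le4^j\cos^j(t/4),\qquad|t|\le\pi.
\end{equation}
An initial segment of $E$ ending in $E_J$, $J\ge2$, consists of $E_1,\dots,E_{J-1}$, some rows of
$E_J$, and at most $2^J$ further points. It has at least $4^{J-1}$ elements. For $0<|t|\le\pi$,
the sum of $\e^{i\lambda t}$ over it has modulus at most
$2^J+\sum_{j\le J}4^j\cos^j(t/4)=o(4^J)$.
\medskip

\noindent\emph{The $\frac43$-Sidon property.} Let $f=\sum f_j$ be a polynomial, where $f_j$ has
spectrum in $E_j$. We find one point $t$ at which all the $\Re f_j$ are large, by the successive
approximation familiar from lacunary series.

We define real numbers $t_m$, starting from $t_3=0$. Suppose that $\tau_j=t_{2N-1}$ is known, and
consider the form
\begin{displaymath}
B_j(x,y)=\sum_{0\le n,k<N}\hat f\big(\lambda_j(n,k)\big)\,\e^{i\nk\tau_j}x_ny_k .
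\end{displaymath}
Choose numbers $\zeta_m$ of modulus $1$, $2N\le m<4N$, such that $B_j$ takes the value $\|B_j\|$
at $x_n=\zeta_{3N+n}$, $y_k=\zeta_{2N+k}$. For $m=2N,\dots,4N-1$ in turn, choose $t_m$ with
\begin{displaymath}
|t_m-t_{m-1}|\le\pi10^{-m}\qquad\text{and}\qquad\exp(i10^mt_m)=\zeta_m .
\end{displaymath}
The last of these is $\tau_{j+1}$, and the induction continues.

The limit $t$ of the $t_m$ satisfies $|t-t_m|\le\frac\pi9 10^{-m}$, whence
$|\exp(i10^mt)-\zeta_m|\le\frac\pi9$. Now take $x_n=\exp(i10^{3N+n}t)$ and
$y_k=\exp(i10^{2N+k}t)$. By bilinearity,
\begin{displaymath}
\Re B_j(x,y)\ge\Big(1-\frac{2\pi}9\Big)\|B_j\|\ge0.3\,\|B_j\|.
\end{displaymath}
Replacing $\tau_j$ by $t$ turns $B_j(x,y)$ into $f_j(t)$. Each of the $N^2$ coefficients of $B_j$
has modulus at most $\|B_j\|$, so
\begin{displaymath}
|f_j(t)-B_j(x,y)|\le N^2j\,|t-\tau_j|\,\|B_j\|\le N^2j\,10^{1-2N}\|B_j\|\le0.01\,\|B_j\|.
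\end{displaymath}
Hence $\Re f_j(t)\ge\frac14\|B_j\|$ for every $j$, and Lemma~\ref{littlewood} gives
\begin{displaymath}
\|\hat f\|_{4/3}\le\sum_j\|\hat f_j\|_{4/3}\le\sqrt2\sum_j\|B_j\|\le4\sqrt2\,\|f\|_\infty .
\end{displaymath}

\noindent\emph{Sharpness of the exponent.} For $f=\sum_{\lambda\in E_j}e_\lambda$ we have
$\|\hat f\|_q=N^{2/q}$, while (C) with $D=10^{4N}$ gives $[\![f]\!]=O(N^{3/2})$. So $E$ can be
$q$-Rider only if $q\ge\frac43$.
\medskip

\noindent\emph{Uniform convergence.} Let $f\in\CC_E$ and $M=2\cdot10^m$. The de la Vall\'ee
Poussin kernel $V_M$ has $L^1$-norm at most $3$, and its coefficients equal $1$ on $[-M,M]$ and
$0$ outside $[-2M,2M]$. Since $E$ misses $[M,2M]$,
\begin{equation}\label{vp}
\|S_Mf\|_\infty=\|V_M*f\|_\infty\le3\|f\|_\infty .
\end{equation}
The part of $f$ carried by one row is a difference of two such sums, so its norm is at most
$6\|f\|_\infty$. By (B), applied to the tails, its coefficients have $\ell_1$-norm at most
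$12\|f\|_\infty$. Every Fourier sum of $f$ is a sum as in (\ref{vp}) plus terms from a single
row, and therefore has norm at most $15\|f\|_\infty$. (This localization is due to Travaglini
\cite{Tr}.)
\medskip

\noindent\emph{The $\Lambda(q)$ property.} By (A), it suffices to bound, for each $h$, the number
of ordered representations of a given integer as a sum of $h$ elements of $E$. Split each summand
into head and tail, and list these $2h$ pieces in non-increasing order. Fix one of the at most
$(2h)!$ possible arrangements; in it, every head comes before its own tail.

Suppose that the pieces are known up to some place in the list. Then the sum $r$ of the remaining
ones is known, and the next piece lies in $[r/(2h),r]$. It also lies in some interval
$[10^m,2\cdot10^m)$, so $r/(4h)<10^m\le r$, which leaves at most $2h$ values for $m$. Now $m$
determines the piece. This is clear for a head; for a tail, the head has already given $j$ and
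$n$, and $m$ gives $k$. There are thus at most $(2h)!\,(2h)^{2h}$ representations.
\medskip

\noindent\emph{The copy of $c_0$ and the Rosenthal property.} These assertions follow from
uniform distribution by \cite{LP}, but (\ref{decay}) allows a direct gliding hump argument. Put
$A_j=4^{-j}\sum_{\lambda\in E_j}e_\lambda$ and $u_j=A_j-A_{j+1}$. Since $A_j=S_Mu_j$ for
$M=2\cdot10^{4N-1}$, (\ref{vp}) gives $\frac13\le\|u_j\|_\infty\le2$. Moreover $u_j(0)=0$, and by
(\ref{decay}), $u_j\to0$ uniformly outside each neighbourhood of $0$.

We can therefore choose alternately indices $j_l\ge j_{l-1}+2$ and numbers
$0<\eta_l<\eta_{l-1}$, starting from $j_0=0$ and $\eta_0=\pi$, such that $v_l=u_{j_l}$ satisfies
$|v_l|\le10^{-l}$ outside the set $\{\eta_l<|t|\le\eta_{l-1}\}$. These sets are disjoint and
$\sum_{l\ge1}10^{-l}=\frac19$. So, for all finite sequences of scalars,
\begin{displaymath}
\Big(\frac13-\frac19\Big)\max|a_l|\le\Big\|\sum a_lv_l\Big\|_\infty
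\le\Big(2+\frac19\Big)\max|a_l|,
\end{displaymath}
and the $v_l$ span a copy of $c_0$ in $\CC_E$. Finally, $\sum|v_l|\le3$ everywhere, so
$v=\sum v_l$ belongs to $L^\infty_E$. The sums $v_1+\dots+v_l$ are Fourier sums of $v$, and they
do not converge uniformly. As $E$ is a $UC$-set, $v$ is not almost everywhere equal to a
continuous function. \hfill$\square$

\section{Random $p$-Rider sets, $p>4/3$, without uniform convergence}

Fix $\frac43<p<2$ and $c>0$, and put $\alpha=\frac{2(p-1)}{2-p}$ and
$s=\alpha+1=\frac p{2-p}>2$. Let $\varepsilon_k$, $k\ge1$, be independent $\{0,1\}$-valued
variables whose means are, for large $k$,
\begin{displaymath}
\delta_k=c\,\frac{(\log k)^\alpha}{k(\log\log k)^{\alpha+1}},
\end{displaymath}
and let $\Lambda=\{k\,;\ \varepsilon_k=1\}$. The following is Theorem~4.1 of \cite{LQR2}.

\begin{Theo}\label{random}
With probability one:\par
a) $\Lambda$ is $p$-Rider, and is not $q$-Rider if $q<p$;\par
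b) $\Lambda$ is a $\Lambda(q)$-set for every $q<\infty$;\par
c) $\Lambda$ is uniformly distributed and dense in the Bohr group, and $\CC_\Lambda$ contains
$c_0$;\par
d) $\Lambda$ fails to be a $UC$-set.
\end{Theo}

Finitely many points do not affect these properties, so we may assume that the whole sequence
$(\delta_k)$ is positive and non-increasing. Comparison with an integral gives
\begin{equation}\label{sigma}
\sigma(x):=\sum_{k\le x}\delta_k\sim\frac cs\Big(\frac{\log x}{\log\log x}\Big)^s .
\end{equation}
By symmetrization and (C), for all scalars $a_k$ and $D\ge2$:
\begin{equation}\label{sz}
\E\Big\|\sum_{k\le D}(\varepsilon_k-\delta_k)a_ke_k\Big\|_\infty
\le2C\Big(\log D\sum_{k\le D}\delta_k|a_k|^2\Big)^{1/2}.
\end{equation}

\noindent\textbf{Proof of d).} Fix $K$. Since the positive integers do not form a $UC$-set, there
are integers $l<d$ and a polynomial $P$ with spectrum in $[1,d)$ such that $\|P\|_\infty=1$ and
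$|S_lP(0)|>K$. We spread out the coefficients of $P$ and then sample them. For $L\ge1$, let
\begin{displaymath}
g_L(t)=P(Lt)\,\frac1L\sum_{0\le k<L}\e^{ikt},\qquad
f_L=\sum_k\frac{\varepsilon_k}{\delta_k}\,\hat g_L(k)e_k\in\CC_\Lambda .
\end{displaymath}
Then $\|g_L\|_\infty\le1$, $|\hat g_L|\le1/L$, and $S_Mg_L(0)=S_lP(0)$ for $M=(l+1)L-1$. By
(\ref{sz}), both $\|f_L-g_L\|_\infty$ and $\|S_M(f_L-g_L)\|_\infty$ have expectation at most
\begin{displaymath}
2C\Big(\frac{d\log(dL)}{L\,\delta_{dL}}\Big)^{1/2},
\end{displaymath}
which tends to $0$ as $L\to\infty$, because $\alpha>1$. Along a subsequence, both norms tend to
$0$ almost surely. So the $UC$ constant of $\Lambda$ is almost surely at least $K$, for every
integer $K$. \hfill$\square$
\medskip

\noindent\textbf{Proof of c).} As in \cite{Bo}, we compare the exponential sums with their
expectations. Put $D_n=2^{n^2}$ and
$X_n=\sigma(D_n)^{-1}\|\sum_{k\le D_n}(\varepsilon_k-\delta_k)e_k\|_\infty$. By (\ref{sigma}) and
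(\ref{sz}), $\E X_n=O\big(n^{1-s}(\log n)^{s/2}\big)$. This is summable, so $X_n\to0$ almost
surely. Evaluating at $t=0$ and using $\sigma(D_{n+1})\sim\sigma(D_n)$, we obtain
\begin{equation}\label{count}
|\Lambda\cap[1,x]|\sim\sigma(x).
\end{equation}
For each $t\ne0$, the partial sums of $\sum\delta_k\e^{ikt}$ are bounded, by Abel summation. So
the averages of $\e^{ikt}$ over $\Lambda\cap[1,D_n]$ tend to $0$. Only $o(\sigma(D_n))$ points of
$\Lambda$ lie between $D_n$ and $D_{n+1}$, and uniform distribution follows.

The other two assertions hold for every uniformly distributed set. Its normalized counting
measures converge weakly to the Haar measure of the Bohr group, so it is dense there, and
$\CC_\Lambda$ contains $c_0$ by Lust-Piquard's theorem \cite{LP}. \hfill$\square$
\medskip

For a) and b) we need a lemma. Its proof is a crude form of the counting of relations in
\cite{LQR1} and \cite{Ne}.

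\begin{Lem}\label{moments}
Let $M_n=n^{5sn}$. Almost surely, for all large $n$, every polynomial $g$ with spectrum in
$\Lambda\cap(M_n,\infty)$ satisfies $\|g\|_{2n}\le\sqrt n\,\|g\|_2$.
\end{Lem}

\noindent\textbf{Proof.} Consider relations $\theta_1k_1+\dots+\theta_lk_l=0$ between elements
$M_n<k_1<\dots<k_l$ of $\Lambda$, with $2\le l\le2n$ and integers $0<|\theta_i|\le n$. Fix $l$
and the $\theta_i$. Then $k_l$ is determined by the other $k_i$, and
$\delta_{k_l}\le\delta_{k_{l-1}}$. For large $n$, the expected number of such relations is
therefore at most
\begin{displaymath}
\sum_{k>M_n}\delta_k^2\,\sigma(k)^{l-2}\le\sum_{k>M_n}\frac{(\log k)^{2sn}}{k^2}
\le\sum_{k>M_n}k^{-3/2}\le3n^{-5n}.
\end{displaymath}
The first inequality holds because $k\delta_k$ and $\sigma(k)$ are eventually less than
$(\log k)^s$. The second holds because $\log M_n/\log\log M_n\sim5sn$, so that
$\log k/\log\log k\ge4sn$ for $k>M_n$.

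There are at most $(2n)^{2n+1}$ choices of $l$ and the $\theta_i$. By the Borel--Cantelli lemma,
almost surely there is no such relation when $n$ is large. A sum of $n$ elements of
$\Lambda\cap(M_n,\infty)$ then determines its terms up to order, and (A) applies with
$R=n!\le n^n$. \hfill$\square$
\medskip

\noindent\textbf{Proof of a) and b).} Fix $\Lambda$ satisfying (\ref{count}) and the conclusion
of Lemma~\ref{moments}. By the lemma, $\Lambda$ is for each large $n$ the union of a finite set
and a $\Lambda(2n)$-set, which gives b). If $\Lambda$ is $q$-Rider, $q<2$, then (C), applied to
the sum of the $e_k$ over $\Lambda\cap[1,x]$, gives
$|\Lambda\cap[1,x]|=O\big((\log x)^{q/(2-q)}\big)$. By (\ref{sigma}) and (\ref{count}), this
forces $q\ge p$.

It remains to prove that $\Lambda$ is $p$-Rider. The conjugate exponents of $s$ and $p$ satisfy
$s'<2$ and $p'=2s'$. Let $g\in\CC_\Lambda$ be a polynomial, and cut its spectrum at $M_n$. Below
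$M_n$ there are $O(n^s)$ frequencies, by (\ref{count}), and we use H\"older's inequality; above
$M_n$ we use the lemma. This yields a constant $A\ge1$ such that
$\|g\|_n\le\|g\|_{2n}\le An\|\hat g\|_{s'}$, first for large $n$ and then, after increasing $A$,
for all $n\ge1$. Put $\eta=(2\e A)^{-1/2}$. Expanding the exponential, we get
\begin{equation}\label{exp}
\int_\T\e^{|g|}\le2\qquad\text{whenever }\|\hat g\|_{s'}\le\eta^2 .
\end{equation}

The link between exponential integrability and Rider sets is due to Pisier and
Rodr{\'\i}guez-Piazza (see \cite{Ro}). Here it is enough to compute the second moment of a random
Riesz product, of the kind used by Drury and Rider (see \cite{Ri}). Let
$f=\sum c_k\e^{i\varphi_k}e_k\in\CC_\Lambda$ be a nonzero polynomial, with $c_k\ge0$. Choose
$b_k\ge0$, supported by its spectrum, with $\|b\|_{p'}=\eta$ and $\sum b_kc_k=\eta\|\hat f\|_p$.
Write $\gamma_k(t)=\cos(kt+\varphi_k)$ and
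\begin{displaymath}
f_r=\sum r_k\hat f(k)e_k,\qquad Q=\prod(1+r_kb_k\gamma_k)\ge0,\qquad Z=\int_\T Q .
\end{displaymath}
Taking expectations over the signs $r_k$, we have
\begin{displaymath}
\E Z^2=\int_\T\!\int_\T\prod\big(1+b_k^2\gamma_k(u)\gamma_k(t)\big)\,dt\,du
\le\int_\T\!\int_\T\e^{\Re g_u(t)}\,dt\,du\le2,
\end{displaymath}
because (\ref{exp}) applies to $g_u=\sum b_k^2\gamma_k(u)\e^{i\varphi_k}e_k$. Since
$\E(r_kQ)=b_k\gamma_k$, it follows that
\begin{displaymath}
\frac\eta2\,\|\hat f\|_p=\E\int_\T Q\,\Re f_r\le\E\big(Z\|f_r\|_\infty\big)
\le\sqrt2\,\big(\E\|f_r\|_\infty^2\big)^{1/2}.
\end{displaymath}
By Kahane's inequality (\cite{LT}, Theorem~4.7), the $L^2$-norm of a Rademacher sum in a Banach
space is at most an absolute constant times its $L^1$-norm. The right-hand side is therefore at
most a constant times $[\![f]\!]$. \hfill$\square$

\end{document}
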